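\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}

\title{Numerical currents and the infrared problem\\ in the formalism of L-functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no numerical current, included in the free Hamiltonian of QED, makes the perturbation theory for L-functionals infrared finite. This disproves a conjecture of A.~Schwarz. The current that follows the incoming and outgoing particles even creates a linear divergence in an inclusive probability. With an operator current we obtain a positive result in the Pauli--Fierz model with a weak potential: for any value of the charge, inclusive cross sections are sums of convergent series with infrared-finite terms. In this model the inclusive scattering matrix tends to the identity as the photon mass $\mu$ tends to zero, and the cross sections appear in the coefficient of $1/\log(1/\mu)$.
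\end{abstract}

\bigskip
\textbf{Infrared problem and inclusive scattering matrix.}

Give the photon a mass $\mu$. Scattering in QED is then described by the inclusive scattering matrix, which sends the L-functional of the incoming state to that of the outgoing state (Schwarz \cite{S1,S2}). The infrared problem concerns the limit $\mu\to0$.

In \cite{S1} a numerical current is subtracted from the current operator, and the corresponding linear term is moved into the free Hamiltonian. Two conjectures are made.

(A) For a suitable numerical current, the resulting perturbation theory for L-functionals is free of infrared divergences.

(B) For the inclusive cross section of a given process, the suitable current is the one carried by the incoming particles in the far past and by the outgoing particles in the far future.

A second splitting is outlined in \cite{S1}. It uses an operator current that is diagonal in the momenta of the charged particles, as in Kulish and Faddeev \cite{KF}.

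Frolov and Schwarz \cite{FS} develop a splitting of the second kind. They remove the leading singularity for one soft photon and leave higher orders open. For relativistic momenta they recommend the approach of \cite{S1}. They also remark that the inclusive scattering matrix in general diverges as $\mu\to0$. Inclusive cross sections through next-to-leading order are treated in \cite{S3}. Korneev and Frolov \cite{KoF} prove convergence and infrared finiteness of an analogous expansion in the Nelson model at finite times. Their bounds do not survive the adiabatic limit, so they do not reach scattering.

We prove four statements.

Theorem 1: conjecture (A) fails in QED for every numerical current, even one that depends on the process and on the regularization.

Theorem 2: conjecture (B) fails for a collision localized in space-time. The recommended current produces a term of order $1/\mu$.

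Theorem 3: in the Pauli--Fierz model the operator current gives a convergent, infrared-finite perturbation theory for inclusive cross sections, at infinite times and for any charge.

Theorem 4: in the same model the inclusive scattering matrix has a massless limit, but this limit is the identity. We find the leading correction exactly.

Theorems 1 and 2 concern spinor QED with a fixed ultraviolet cutoff. Theorems 3 and 4 concern the dipole approximation; we do not prove their analogs for full QED.

The soft factor and the cancellation of divergences in cross sections go back to Bloch and Nordsieck \cite{BN} and Yennie, Frautschi and Suura \cite{YFS}. The mechanism behind Theorem 1 is decoherence by soft photons (Carney, Chaurette, Neuenfeld, Semenoff \cite{C1}); what we add is that no numerical current can compensate it. The mechanism behind Theorem 2 is the Sommerfeld enhancement at zero relative velocity. Wave operators for the massless Pauli--Fierz model \cite{PF} were constructed by Blanchard \cite{Bl}. That wave packets in Fock space cease to scatter as $\mu\to0$ was argued, on the basis of soft factorization, in \cite{C2}. Theorem 4 proves this in a Hamiltonian model and gives the rate and the coefficient. Our control of the time integrals follows Kato's method of smooth perturbations \cite{K}.

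\bigskip
\textbf{L-functionals}

We write $\hat a^+(f)=\int dk\,f(k)\hat a^+(k)$, with a sum over polarizations understood, and $\hat a(f)$ for the adjoint operator. Scalar products are antilinear in the first argument, and $\theta$ is the Fock vacuum. A density matrix $K$ is represented by
\[
L_K(f)=\mathrm{Tr}\;e^{-\hat a^+(f)}e^{\hat a(f)}K .
\]
Electron operators $\hat b,\hat b^+$ and positron operators are included by means of anticommuting arguments. The Taylor coefficients of $L_K$ are the normally ordered correlation functions. The inclusive scattering matrix acts by $SL_K=L_{\hat SK\hat S^*}$.

A \emph{shift} is a unitary operator $e^{i\vartheta}e^{\hat a^+(\beta)-\hat a(\beta)}$. It adds numerical functions to the photon operators and commutes with the fermions.

\bigskip
\textbf{QED}

We use the Coulomb gauge. The transverse photons have energy $\epsilon(k)=\sqrt{k^2+\mu^2}$, the fermions have energy $E_p=\sqrt{p^2+m^2}$, and $0<\mu<m$. The normally ordered Coulomb interaction $\hat V_{\rm nl}$ has kernel $1/(k^2+\mu^2)$. The current $j$ is normally ordered and includes the charge $e$. We work in a periodic box of volume $\Omega$ and keep the modes with momenta below a large fixed cutoff.

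Denote the numerical current by $J$. The splitting of \cite{S1} is
\begin{equation}\label{H}
\hat H(t)=\big(\hat H_{\rm mat}+\hat H_{\rm ph}-JA\big)+h(at)\big(\lambda(J-j)A+\lambda^r\hat V_{\rm nl}\big).
\end{equation}
The first bracket is the free Hamiltonian. The parameter $\lambda$ counts orders of perturbation theory and is finally set equal to $1$. Both $r=1$ and $r=2$ are allowed. The switching function $h$ is a real Schwartz function with $h(0)=1$ whose Fourier transform is supported in $[-1,1]$.

Let $\hat S_a$ be the adiabatic scattering matrix for \eqref{H}. As in \cite{S1}, we let first $\Omega\to\infty$, then $a\to0$, and finally $\mu\to0$.

We take (A) in a weak sense: the coefficients of outgoing correlation functions, smeared with smooth test functions, should remain bounded. In Theorem 1, $J$ is any real current that is integrable in time. It may depend in any way on $\mu$, $a$, $\Omega$ and the incoming state, and it may be a power series in $\lambda$.

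\medskip
\textbf{Theorem 1.} \emph{There exist smooth compactly supported electron wave functions $\psi,\psi'$ and photon wave functions $\varphi,\varphi'$, the latter vanishing near $k=0$, with the following property. Take the incoming state $\hat b^+(\psi)\hat a^+(\varphi)\theta$. There is a finite set of outgoing correlation functions, smeared with these four functions, such that for every $J$}
\[
\lim_{\mu\to0}\ \liminf_{a\to0}\ \liminf_{\Omega\to\infty}\ M=\infty ,
\]
\emph{where $M$ is the largest absolute value of their coefficients of orders $\lambda^0,\dots,\lambda^6$.}

\medskip
The current in (B) breaks translation invariance, so one has to specify where the collision takes place. We let it be caused by an external pulse. Add $g\int dx\,\Phi(x,t)\rho(x)$ to \eqref{H}, where $\rho$ is the charge density and $\Phi$ is a real smooth function with compact support contained in $|t|<T$.

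Let $w$ be the probability density for an electron with momentum $p$ to go over into an electron with momentum $p'\ne p$ and any number of photons. The spins are fixed, and the limits $\Omega\to\infty$, $a\to0$ have been taken. Denote by $w_0$ and $w_1$ the coefficients of $g^2$ and $\lambda g^2$ in $w$, and assume $w_0\ne0$.

According to (B), $J$ is the current of a point charge $e$ moving with velocity $v=p/E_p$ for $t<-T$ and with velocity $v'=p'/E_{p'}$ for $t>T$. For $|t|\le T$ its spatial Fourier transform may be any bounded function independent of $\mu$. For $t<-T$ the classical field is the one that moves with the charge, as in \cite{FS}.

\medskip
\textbf{Theorem 2.} \emph{For this current}
\[
w_1=\frac{e^2}{\pi\mu}\,\big(s(p)+s(p')\big)\,w_0+O\Big(\log\frac1\mu\Big),\qquad
s(p)=E_p\Big(\frac{\arcsin|v|}{|v|}-\sqrt{1-v^2}\Big).
\]
\emph{Here $s(0)=0$ and $s(p)>0$ for $p\neq0$, so $w_1$ diverges. For $J=0$ the coefficient $w_1$ is bounded.}

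\bigskip
\textbf{Elimination of the numerical current}

The following transformation is standard.

\medskip
\textbf{Lemma 1.} \emph{In the interaction picture of $\hat H_{\rm mat}+\hat H_{\rm ph}$ we have $\hat S_a=\hat D\hat S_a'$, where $\hat D$ is a shift and}
\begin{equation}\label{Sprime}
\hat S_a'=T\exp\Big(i\int dt\,h(at)\big(\lambda\,j(A+B)-\lambda^r\hat V_{\rm nl}\big)\Big).
\end{equation}
\emph{Here $B$ is a numerical field satisfying $\ddot B+\epsilon^2B=(1-\lambda h(at))J_\perp$, and $J_\perp$ is the transverse part of $J$.}

\medskip
\emph{Proof.} The terms of \eqref{H} containing $J$ add up to $-(1-\lambda h(at))JA$. They are linear in the photon operators, so they generate a shift $\hat D(t)$. It obeys $\hat D(t)^{-1}A(t)\hat D(t)=A(t)+B(t)$, where $B$ is the retarded solution. Passing to the interaction picture with respect to $\hat D(t)$ gives \eqref{Sprime}. $\square$

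\medskip
Multiplying $\hat S_a$ by shifts on either side only changes $\hat D$ and adds a free wave to $B$. Thus Lemma 1 also covers the interaction picture of the whole first bracket in \eqref{H}, and an incoming classical field.

The diagrams for $\hat S_a'$ have vertices $jA$, $jB$ and $\hat V_{\rm nl}$. Each costs at least one power of $\lambda$. Only the vertex $jA$ carries a photon line.

\medskip
\textbf{Lemma 2.} \emph{There is $a_0(\mu)>0$, independent of $\Omega$, such that the following holds for $a<a_0(\mu)$. A connected diagram with at most three vertices, all of type $jA$, vanishes if it describes creation of particles from the vacuum, decay of one particle into several, or the inverse of such a process. In particular, an isolated vertex $jA$ vanishes.}

\medskip
\emph{Proof.} The diagram conserves momentum and charge. Since $0<\mu<m$, all particles are stable. Since the momenta are bounded, the energy difference $\Delta E$ in the listed processes is bounded away from zero. Integration over a common translation $t$ of the $n$ vertices gives the factor $\int dt\,e^{it\Delta E}\prod_{i=1}^n h(a(t+t_i))$. It vanishes for $|\Delta E|>na$. $\square$

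\bigskip
\textbf{Proof of Theorem 1}

We construct a polynomial in the correlation functions whose first nonzero coefficient is bounded below by a divergent quantity that does not involve $J$.

\emph{Wave functions.} Fix a Compton process $(p,k_1)\to(p',k_1')$ with massless photons and $p'\ne p$. Fix spins and polarizations for which the tree amplitude $\mathcal M$ is nonzero. Let $\psi,\varphi,\psi',\varphi'$ be nonnegative bump functions centered at these four momenta, multiplied by smooth spin and polarization vectors. In the box we restrict them to the lattice and normalize. The supports are taken small. In particular, those of $\varphi$ and $\varphi'$ are disjoint and lie in $|k|>\kappa$ for some $\kappa>0$.

\emph{A Gram determinant.} Let $\langle\,\cdot\,\rangle$ denote the expectation value in the outgoing state. Put
\[
c=\hat a(\varphi)-\langle\hat a(\varphi)\rangle,\qquad c'=\hat a(\varphi')-\langle\hat a(\varphi')\rangle,\qquad
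\mathcal A=c\,\hat b(\psi),\qquad \mathcal A'=(1-c^*c)\,c'\,\hat b(\psi'),
\]
\[
\Gamma=\langle\mathcal A^*\mathcal A\rangle\langle\mathcal A'^*\mathcal A'\rangle-|\langle\mathcal A^*\mathcal A'\rangle|^2 .
\]
After normal ordering, $\Gamma$ is a polynomial in finitely many smeared correlation functions; these form the set in the theorem. The coefficient $\Gamma_6$ of $\lambda^6$ is therefore bounded by a fixed polynomial in $M$. It suffices to prove
\begin{equation}\label{goal}
\liminf_{a\to0}\ \liminf_{\Omega\to\infty}\ \Gamma_6\ \ge\ C\log\frac1\mu
\end{equation}
for small $\mu$, with $C>0$ independent of $J$.

Since mean values are subtracted in $c$ and $c'$, a shift does not change $\Gamma$. By Lemma 1 we may use the state
\[
\Psi=\hat S_a'\,\hat b^+(\psi)\hat a^+(\varphi)\theta=\sum_n\lambda^n\Psi_n .
\]
Then $\Gamma=\|\xi\wedge\xi'\|^2$, where $\xi=\mathcal A\Psi$ and $\xi'=\mathcal A'\Psi$. We assume $a<a_0(\mu)$.

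\emph{Orders up to $\lambda^2$.} By Lemma 2, both $\Psi_0$ and $\Psi_1$ contain exactly one photon, and it is in the state $\varphi$. Put $\hat N=\hat a^+(\varphi)\hat a(\varphi)$. It follows that the mean values in $c,c'$ and the vectors $\hat a(\varphi')\Psi$, $(1-\hat N)\Psi$ are all $O(\lambda^2)$. Hence
\[
\xi=\theta+\lambda\xi_1+O(\lambda^2),\qquad
\xi'=(1-\hat N)\,\hat a(\varphi')\,\hat b(\psi')\Psi+O(\lambda^4),
\]
and $\xi_1$ contains no photons.

The operator $(1-\hat N)\hat a(\varphi')$ annihilates the contribution of any diagram in which no photon is emitted. It also annihilates the contribution of any diagram in which one photon is emitted and the incoming photon is not absorbed. At order $\lambda^2$ there remain only diagrams with two vertices $jA$ and two external photon lines. By Lemma 2 the nonzero ones are the Compton diagrams and the fermion loop with one incoming and one outgoing photon. The loop conserves the photon momentum, so $\hat a(\varphi')$ annihilates its contribution. Thus
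\[
\xi'=\lambda^2z\,\theta+\lambda^3\xi_3'+O(\lambda^4)
\]
for some number $z$. Consequently $\xi\wedge\xi'=\lambda^3\,\theta\wedge(\xi_3'-z\xi_1)+O(\lambda^4)$.

Let $P$ be the projection on the states with no fermions and one photon with $\sqrt\mu<|k|<\kappa$. Since $P\theta=P\xi_1=0$, we obtain
\begin{equation}\label{lower}
\Gamma_6=\|\theta\wedge(\xi_3'-z\xi_1)\|^2\ \ge\ \|P\xi_3'\|^2 .
\end{equation}

\emph{Order $\lambda^3$.} In a diagram contributing to $P\xi_3'$ the incoming photon is absorbed and two photons are emitted. This requires three vertices $jA$, which use up all three powers of $\lambda$. So neither $B$ nor $\hat V_{\rm nl}$ can occur. By Lemma 2 the diagram is connected, and it is not a closed loop. Therefore $P\xi_3'$ is the sum of the six tree diagrams for $e\gamma\to e\gamma\gamma$. \emph{It does not depend on $J$.}

As $\Omega\to\infty$, the momentum sums in these diagrams converge to integrals. At finite $a$ the amplitude is an average of Feynman amplitudes in which each vertex transfers an energy of size at most $a$. In four-vector notation the fermion denominators are $\pm2\,p\cdot k+\mu^2$, with $p$ an external electron momentum and $k$ an external photon momentum. They do not vanish, because $p\cdot k\ge m\mu$. The delta function of energy and momentum is smeared by the wave functions, and it is nondegenerate because the incoming electron and photon have different velocities. Hence, as $a\to0$, the amplitude converges for each $k$ and polarization $\varepsilon$ of the soft photon to the usual smeared tree amplitude $d_\mu(k,\varepsilon)$. By Fatou's lemma, the left side of \eqref{goal} is at least
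\[
\sum_\varepsilon\int_{\sqrt\mu<|k|<\kappa}dk\,|d_\mu(k,\varepsilon)|^2 .
\]

\emph{The soft limit.} Put $n=k/|k|$. In the region of integration $\epsilon(k)=|k|(1+O(\mu))$. The four diagrams with the soft photon attached to an external electron line give the usual soft factor, and the other two are regular at $k=0$. So
\[
d_\mu(k,\varepsilon)=|k|^{-3/2}\big(I(n,\varepsilon)+O(|k|)+O(\mu)\big),
\]
where, up to a nonzero constant and with the normalization factors included in $\mathcal M$,
\[
I(n,\varepsilon)=\int\bar\psi'\bar\varphi'\psi\varphi\ \delta^4(p+k_1-p'-k_1')\,\mathcal M\,
\Big(\frac{\varepsilon\cdot v'}{1-n\cdot v'}-\frac{\varepsilon\cdot v}{1-n\cdot v}\Big).
\]
Take $n$ orthogonal to the central values of $v$ and $v'$, and take $\varepsilon$ along their difference. At the center of the packets the last bracket equals $|v'-v|>0$. For small supports the integrand therefore has almost constant phase, and $I\neq0$. By continuity $\sum_\varepsilon|I|^2>0$ on an open set of directions. The integral over $|k|$ now gives \eqref{goal}. $\square$

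\medskip
The renormalization factors $U_a$ of \cite{S1} do not affect the proof. Their photon phases are $O(\lambda^2)$ and preserve photon momenta, so they enter $\xi'$ only at order $\lambda^4$. One may also insert any unitary factors $1+O(\lambda)$ acting only on fermions, since they cost a power of $\lambda$ and carry no photon line. In particular, the divergence is not a Coulomb phase.

\bigskip
\textbf{Infrared divergences from $JA$. Proof of Theorem 2}

Lemma 1 holds on every finite time interval. The shift acts only on photons, whose states are summed over, so $w$ can be calculated from \eqref{Sprime} with the pulse added. Emission of photons by $j$ contributes to $w$ only from order $\lambda^2$. Hence
\[
w_0=|M_\Phi|^2,\qquad w_1=2\,\mathrm{Re}\big(\bar M_\Phi M_1+\bar M_{\Phi\Phi}M_B\big).
\]
Here $M_\Phi$ and $M_{\Phi\Phi}$ are the first two Born amplitudes in the pulse, $M_B$ is the first Born amplitude in the field $B$, and $M_1$ is the amplitude of order $\lambda g$.

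\emph{The field $B$.} We need it at order $\lambda^0$. For $t<-T$ its spatial Fourier transform is
\[
B_v(k,t)=\frac{e\,v_\perp\,e^{-ik\cdot(x_0+vt)}}{\mu^2+q(k)},\qquad q(k)=k^2-(v\cdot k)^2,
\]
where $x_0+vt$ is the trajectory and $v_\perp$ is the component of $v$ orthogonal to $k$. Thus $|\dot B|+\epsilon|B|\le C/\epsilon$ at $t=-T$. The oscillator equation preserves a bound of this form up to $t=T$. So $|B|\le C\epsilon^{-2}$ for $|t|\le T$, and for $t>T$
\[
B=B_{v'}+B_+e^{-i\epsilon t}+B_-e^{i\epsilon t},\qquad |B_\pm(k)|\le C\epsilon^{-2}.
\]
An integral of $h(at)e^{it\delta}$ over a half-line is bounded by $C/|\delta|$, uniformly in $a$, and as $a\to0$ it gives the usual energy denominator $\delta$. For $\mu>0$ all the resulting momentum integrals below converge absolutely. This justifies the adiabatic limit.

\emph{Bounded terms.} The amplitude $M_{\Phi\Phi}$ does not depend on $\mu$. In $M_B$ we have $k=p'-p\ne0$, and the denominators are
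\[
E_{p'}-E_p-v\cdot k,\qquad E_{p'}-E_p-v'\cdot k,\qquad E_{p'}-E_p\pm\epsilon(k).
\]
They stay away from zero, because $E_p$ is strictly convex with slope less than $1$.

For $r=1$, $M_1$ contains diagrams with $\hat V_{\rm nl}$. This vertex is normally ordered, so it is joined to the pulse by an electron--positron pair. The energy denominators are then bounded away from zero, and the kernel $1/k^2$ is locally integrable. These diagrams are also bounded as $\mu\to0$. For $J=0$ there is nothing else, which proves the last statement of the theorem.

\emph{The incoming line.} The rest of $M_1$ is obtained from $M_\Phi$ by correcting the incoming or the outgoing wave to first order in $B$. Let $\Pi_\pm$ be the projections on spinors of positive and negative energy with momentum $p+k$. The correction to the incoming wave $u_pe^{ip\cdot x-iE_pt}$ is
\[
ie\int\frac{dk}{(2\pi)^3}\,e^{i(p+k)\cdot x}
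\Big(\int_{-\infty}^t\!dt'\,e^{-iE_{p+k}(t-t')}\Pi_+-\int_t^\infty\!dt'\,e^{iE_{p+k}(t-t')}\Pi_-\Big)
\gamma^0\gamma\cdot B(k,t')\,u_p\,e^{-iE_pt'} .
\]
We need it only on the support of $\Phi$. The interval $|t'|\le T$ contributes at most $C\int dk\,\epsilon^{-2}=O(1)$. The same bound holds for the term with $\Pi_-$, whose denominators $E_{p+k}+E_p+v'\cdot k$ and $E_{p+k}+E_p\pm\epsilon(k)$ stay away from zero.

There remains the term with $\Pi_+$ and $t'<-T$. Its denominator is
\[
E_{p+k}-E_p-v\cdot k=\frac{q(k)}{2E_p}\,\big(1+O(|k|)\big),
\]
and it vanishes only at $k=0$. The linear term has canceled precisely because the numerical charge moves with the velocity of the electron. Also $\Pi_+\gamma^0\gamma\,u_p=v\,u_p+O(|k|)$. The terms of relative order $|k|$ contribute at most $C\int dk\,|k|^{-1}\epsilon^{-2}=O(\log(1/\mu))$. Up to this error, the correction is the incoming wave multiplied by
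\[
2E_pe^2\int\frac{dk}{(2\pi)^3}\,\frac{v_\perp^2}{(\mu^2+q)\,q}
=\frac{E_pe^2}{4\pi\mu}\int_{-1}^1\frac{v^2(1-z^2)\,dz}{(1-v^2z^2)^{3/2}}
=\frac{e^2}{2\pi\mu}\,s(p).
\]

\emph{The outgoing line.} The same calculation with the time direction reversed gives the real factor $e^2s(p')/(2\pi\mu)$ from $B_{v'}$. The only new terms contain $\Pi_+$ and $B_\pm$. Their denominators $E_{p'+k}-E_{p'}\pm\epsilon(k)$ are at least a positive multiple of $\epsilon(k)$ in absolute value. They contribute at most $C\int dk\,\epsilon^{-3}=O(\log(1/\mu))$.

Altogether,
\[
M_1=\frac{e^2}{2\pi\mu}\big(s(p)+s(p')\big)M_\Phi+O\Big(\log\frac1\mu\Big),
\]
which proves the theorem. $\square$

\medskip
This does not contradict the Bloch--Nordsieck cancellation. At $\lambda=1$, $h=1$ the Hamiltonian \eqref{H} does not contain $J$, so the new divergence has to cancel against higher orders in $\lambda$. Regrouping the terms by powers of $e$ eliminates $J$ and returns the ordinary perturbation theory.

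\bigskip
\textbf{Example. Pauli--Fierz model}

We turn to the operator current. Consider one nonrelativistic electron, with position operator $x$ and momentum operator $p$, in a real Schwartz potential $V$:
\begin{equation}\label{PF}
\hat H=\frac{p^2}{2m}+\int dk\,\epsilon(k)\big(\hat a^+(k)-p\cdot f(k)\big)\big(\hat a(k)-p\cdot f(k)\big)+gV(x),\qquad
f(k)=\frac{e\,\chi(|k|)\,\varepsilon(k)}{m\sqrt{2(2\pi)^3\epsilon(k)^3}} .
\end{equation}
The polarization vectors $\varepsilon(k)$ are real. The cutoff $\chi$ is real, smooth, compactly supported and equal to $1$ near $0$.

Expanding the product gives $\hat H_{\rm ph}-\frac em\,p\cdot A(0)$ and a mass counterterm. Thus the first two terms of \eqref{PF} are the nonrelativistic one-electron form of the solvable Hamiltonian of \cite{FS}. We take them as the free Hamiltonian. From now on $E_p=p^2/2m$, $0<\mu\le1$, and $\alpha=e^2/4\pi$ lies in an arbitrary fixed interval $[0,\alpha_0]$.

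For every function $\omega$ of $|k|$, integration over directions gives
\[
\langle f_i,\omega f_j\rangle=\delta_{ij}\int\omega\,d\nu,\qquad
d\nu=\frac{2\alpha}{3\pi m^2}\,\frac{\chi^2k^2\,d|k|}{\epsilon^3}\le C\,\frac{d\epsilon}{\epsilon}.
\]
In particular,
\[
\ell^2:=\|f_1\|^2=\frac{2\alpha}{3\pi m^2}\log\frac1\mu+O(1).
\]

Put $Z(\phi)=i(\hat a^+(\phi)-\hat a(\phi))$. Then
\[
[Z(\phi),Z(\phi')]=2i\,\mathrm{Im}\langle\phi,\phi'\rangle,\qquad \langle\theta,e^{iZ(\phi)}\theta\rangle=e^{-\|\phi\|^2/2}.
\]
The Pauli--Fierz transformation $e^{-ip\cdot Z(f)}$ turns \eqref{PF} into
\[
\hat H_0+gV(X),\qquad \hat H_0=\frac{p^2}{2m}+\hat H_{\rm ph},\qquad X=x+Z(f).
\]
Let $\hat S_\mu(t,t_0)$ be the evolution operator in the interaction picture of $\hat H_0$. The scattering matrix $\hat S_\mu$ of the theory with a gap is its weak limit as $t\to\infty$, $t_0\to-\infty$. Put $\hat T=\hat S_\mu-1$.

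We describe a measurement of the outgoing particles by
\[
F=\exp\Big(iy\cdot p+i\int dk\,\eta(k)\hat a^+(k)\hat a(k)\Big),\qquad y\in\mathbb R^3,
\]
where $\eta$ is real, independent of $\mu$, and $|\eta(k)|\le C|k|$. Let $\sigma_\mu(F|p)$ be the integral of $F$ against the differential cross sections of all processes initiated by an electron with momentum $p\neq0$. Equivalently, if the kernel of $\hat T^*F\hat T$ between one-electron states is $\delta(E_{p'}-E_p)\beta(p',p)$, then
\begin{equation}\label{sigma}
\sigma_\mu(F|p)=(2\pi)^2\,\frac m{|p|}\,\beta(p,p).
\end{equation}
This is the generating functional of inclusive cross sections, and $\sigma_\mu(1|p)$ is the total cross section.

\medskip
\textbf{Theorem 3.} \emph{There is $g_0>0$, depending only on $V,m,\chi,\alpha_0$, such that for $|g|<g_0$ the expansion of $\sigma_\mu(F|p)$ in powers of $g$ converges absolutely, uniformly in $\mu$ and $\alpha$. Each term has a limit as $\mu\to0$, obtained by putting $\mu=0$ in its integrand. The sum converges to a limit $\sigma_0(F|p)$ together with all its derivatives in $\alpha\in[0,\alpha_0]$.}

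\medskip
In particular, all Taylor coefficients in $\alpha$ are infrared finite, and they form the asymptotic expansion of the exact cross section $\sigma_0$.

\medskip
\textbf{Theorem 4.} \emph{Let $\alpha>0$.}

\emph{(i) For every real $g$, $\hat S_\mu\to1$ strongly as $\mu\to0$. Hence the inclusive scattering matrix tends to the identity on every density matrix.}

\emph{(ii) Let $|g|<g_0$ and $\Psi=\psi\otimes\theta$, where $\psi\in C_c^\infty(\mathbb R^3\setminus\{0\})$ in momentum representation. Then}
\[
\lim_{\mu\to0}\ \frac{4\alpha}{3m^2}\log\frac1\mu\ \Big(\langle\hat S_\mu\Psi,F\hat S_\mu\Psi\rangle-\langle\Psi,F\Psi\rangle\Big)
=\int dp\,|\psi(p)|^2\Big(\sigma_0(F|p)-e^{iy\cdot p}\sigma_0(1|p)\Big).
\]

\medskip
The right side is a collision term of gain-minus-loss form. The factor on the left is asymptotically $2\pi\ell^2$. It is the area over which the fluctuations of $Z(f)$ spread the impact parameter of the electron.

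\bigskip
\textbf{Perturbation theory with respect to the potential}

For $\kappa=0,1$ put
\[
X(t,\kappa)=F^\kappa e^{it\hat H_0}Xe^{-it\hat H_0}F^{-\kappa}
=x+\frac tm\,p+\kappa y+Z\big(e^{i(t\epsilon+\kappa\eta)}f\big).
\]
The three components of this vector commute. We write $u=|V|^{1/2}$ and $\langle\tau\rangle=1+|\tau|$. All constants below are independent of $\mu$ and $\alpha$.

\medskip
\textbf{Lemma 3.} \emph{(a) We have $\|u(X(t,\kappa))\,u(X(t',\kappa'))\|\le C\langle t-t'\rangle^{-3/2}$. For $\kappa=\kappa'$ the constant does not depend on $F$.}

\emph{(b) Let $\psi\in C_c^\infty$ and let $\zeta$ be a normalized coherent state of photons. In the state $\psi\otimes\zeta$ the probability density of $X(t,\kappa)$ is bounded by each of the numbers}
\[
(2\pi\ell^2)^{-3/2}\|\psi\|_2^2,\qquad (2\pi)^{-3}\|\psi\|_1^2,\qquad C_\psi|t|^{-3}.
\]

\emph{Proof.} (a) Put $\tau=t'-t$. The commutator $[X_i(t,\kappa),X_j(t',\kappa')]=i\Delta_{ij}$ is a real symmetric numerical matrix multiplied by $i$:
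\[
\Delta_{ij}=\frac\tau m\,\delta_{ij}+2\int dk\,f_if_j\,\sin\big(\tau\epsilon+(\kappa'-\kappa)\eta\big).
\]
The sine is at most $|\tau\epsilon|^{1/2}+|\kappa'-\kappa||\eta|$ in absolute value, and $d\nu\le C\,d\epsilon/\epsilon$. Hence $\|\Delta-\tau/m\|\le C(1+|\tau|^{1/2})$, and $|\det\Delta|\ge(|\tau|/2m)^3$ for large $|\tau|$.

By the Stone--von Neumann theorem, the pair $X(t,\kappa)$, $\Delta^{-1}X(t',\kappa')$ is unitarily equivalent to a multiple of the pair $x,p$ in $L^2(\mathbb R^3)$. The Hilbert--Schmidt norm of $u(x)u(\Delta p)$ equals $(2\pi)^{-3/2}|\det\Delta|^{-1/2}\|V\|_1$. This gives the bound for large $|\tau|$. For bounded $|\tau|$ use $\|V\|_\infty$.

(b) The density is the convolution of the position density of the freely evolving packet with a Gaussian of variance $\ell^2$ in each direction. The first bound is the maximum of the Gaussian times $\|\psi\|_2^2$. The other two are the standard bounds for the free Schr\"odinger equation. $\square$

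\medskip
Write $V=u\,(\mathrm{sgn}\,V)\,u$ at each vertex of the Dyson series, and let $\Psi=\psi\otimes\theta$. By Lemma 3 the integrand of order $n$, applied to $\Psi$, has norm at most
\[
C_\psi\,|g|^nC^n\,\langle t_n\rangle^{-3/2}\prod_{i<n}\langle t_i-t_{i+1}\rangle^{-3/2}.
\]
So for small $g$ the series converges absolutely over the whole time axis. It follows that $\hat S_\mu(t,t_0)\Psi\to\hat S_\mu\Psi$ in norm and $\|\hat S_\mu\Psi\|=\|\Psi\|$. Adiabatic switching of $V$ gives the same limit.

Insert this series on both sides of $F$ and move $F$ to the right. Consider the term with $n'$ vertices from $\hat S_\mu^*$ and $n$ vertices from $\hat S_\mu$, and put $N=n'+n$. It contains the product $V(X(t_1,\kappa_1))\cdots V(X(t_N,\kappa_N))$, where $\kappa_i=0$ for $i\le n'$ and $\kappa_i=1$ for $i>n'$.

Let $G(p',p)$ be the kernel of this product between one-electron states. Write $V(x)=\int dq\,\tilde V(q)e^{iq\cdot x}$, $Q=p'-p$ and $p_i=p+q_{i+1}+\dots+q_N$. The Weyl relations give
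\begin{equation}\label{G}
G(p',p)=\int\prod_{i=1}^N\Big(dq_i\,\tilde V(q_i)\,e^{it_i(E_{p_{i-1}}-E_{p_i})+i\kappa_iq_i\cdot y}\Big)\,
\delta\Big(\sum_i q_i-Q\Big)\,e^{-R},
\end{equation}
where
\begin{equation}\label{R}
R=\tfrac12\ell^2Q^2+R',\qquad
R'=\sum_{i<j}\Big\langle q_i\cdot f,\ \big(e^{i(t_j-t_i)\epsilon+i(\kappa_j-\kappa_i)\eta}-1\big)\,q_j\cdot f\Big\rangle .
\end{equation}
The factor $e^{-R}$ is the vacuum expectation value of a unitary operator, so $\mathrm{Re}\,R\ge0$.

Put $\tau_i=t_i-t_{i+1}$. The bracket in \eqref{R} is bounded by $\min\big(2,(|t_j-t_i|+C)\epsilon\big)$. Together with $d\nu\le C\,d\epsilon/\epsilon$ this gives
\begin{equation}\label{Rbound}
|R'|\le C\Big(\sum_i|q_i|\Big)^2\log\Big(2+\sum_i|\tau_i|\Big).
\end{equation}
By dominated convergence, $R'$ has a limit as $\mu\to0$, obtained by putting $\mu=0$ in \eqref{R}. Thus the only infrared divergence is the term $\frac12\ell^2Q^2$, and it vanishes on the diagonal $p'=p$.

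A common translation of all times by $t$ multiplies $G$ by $e^{it(E_{p'}-E_p)}$. Smear $G$ with wave functions from $C_c^\infty(\mathbb R^3\setminus\{0\})$. The result is integrable in $t$ by Lemma 3(b), and it is the Fourier transform of a continuous compactly supported function of $E_{p'}-E_p$. So integration over $t$ gives $2\pi\delta(E_{p'}-E_p)$. We obtain
\begin{equation}\label{series}
\langle\hat S_\mu\Psi,F\hat S_\mu\Psi\rangle-\langle\Psi,F\Psi\rangle
=\sum_{n'+n\ge1}\int dp'dp\ \bar\psi(p')\psi(p)\,\delta(E_{p'}-E_p)\,\beta_{n'n}(p',p),
\end{equation}
\[
\beta_{n'n}(p',p)=2\pi\,(ig)^{n'}(-ig)^n\,e^{iy\cdot p}\int d\tau_1\cdots d\tau_{N-1}\,G(p',p).
\]
Here $t_N=0$, and the integration is over $\tau_i<0$ for $i<n'$ and $\tau_i>0$ for $i>n'$, with $\tau_{n'}$ (if present) unrestricted. The kernel $\beta$ in \eqref{sigma} is the sum of the $\beta_{n'n}$ with $n',n\ge1$.

\medskip
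\textbf{Lemma 4.} \emph{There is a constant $b$, depending only on $V,m,\chi,\alpha_0$, such that}
\begin{align}
|G(p',p)|&\le C\,N^4\,b^N\,(1+\ell^2Q^2)^{-2}\prod_i\langle\tau_i\rangle^{-7/6},\label{b1}\\
|\partial_\alpha^{\,l}G(p,p)|&\le C_l\,N^{2l}\,b^N\prod_i\langle\tau_i\rangle^{-7/6},\qquad l=0,1,2,\dots\label{b2}
\end{align}
\emph{The constants $C,C_l$ may also depend on $F$, through $\sup|\eta(k)|/|k|$.}

\medskip
\emph{Proof.} We interpolate between an operator bound, which decays in time, and a bound obtained from \eqref{G}.

Factor each $V$ as before. Apply Lemma 3(a) to neighboring vertices; at most one such pair has $\kappa_i\ne\kappa_{i+1}$. Apply the second bound of Lemma 3(b) at the two ends. This bounds $|\int\bar\psi'G\psi|$ by a multiple of $\|\psi'\|_1\|\psi\|_1$. Since $G$ is continuous, we get the pointwise estimate
\begin{equation}\label{op}
|G(p',p)|\le C\,b^N\prod_i\langle\tau_i\rangle^{-3/2}.
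\end{equation}

Next, for any integer $d\ge1$,
\begin{equation}\label{mom}
\int\prod_i dq_i\,|\tilde V(q_i)|\ \delta\Big(\sum_iq_i-Q\Big)\,(1+|R'|)^d\le C_d\,N^{2d}\,b^N\prod_i\langle\tau_i\rangle^{1/2}.
\end{equation}
To see this, use \eqref{Rbound} and the inequalities
\[
\Big(\sum_i|q_i|\Big)^{2d}\le N^{2d-1}\sum_i|q_i|^{2d},\qquad
\log^d\Big(2+\sum_i|\tau_i|\Big)\le C_d\prod_i\langle\tau_i\rangle^{1/2}.
\]
In each summand, use the delta function to eliminate the variable carrying the weight $|q_i|^{2d}$. The other integrations give $\|\tilde V\|_1^{N-1}$. So $b$ can be chosen independent of $d$ and $F$.

Since $\mathrm{Re}\,R\ge0$, we have $1+\frac12\ell^2Q^2\le(1+\mathrm{Re}\,R)(1+|R'|)$. Therefore
\[
|e^{-R}|\le C_d\,(1+\mathrm{Re}\,R)^{-d}\le C_d'\,(1+|R'|)^d\,(1+\ell^2Q^2)^{-d}.
\]
Insert this in \eqref{G} with $d=12$ and use \eqref{mom}. Multiply the resulting bound, raised to the power $1/6$, by \eqref{op} raised to the power $5/6$. The exponent of $\langle\tau_i\rangle$ is $\frac1{12}-\frac54=-\frac76$. This proves \eqref{b1}.

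For $Q=0$ we have $R=R'=\alpha R_1$, where $R_1$ is independent of $\alpha$ and obeys \eqref{Rbound}. Hence $|\partial_\alpha^de^{-R}|\le|R_1|^d$, and $\partial_\alpha^dG(p,p)$ is bounded by the right side of \eqref{mom}. For $l\geq1$ apply the Landau--Kolmogorov inequality for supremum norms on $[0,\alpha_0]$,
\[
\|G^{(l)}\|\le C_l\big(\|G\|^{5/6}\,\|G^{(6l)}\|^{1/6}+\|G\|\big).
\]
Together with \eqref{op} it gives \eqref{b2}. For $l=0$, \eqref{b2} follows directly from \eqref{op}. $\square$

\bigskip
\textbf{Proof of Theorem 3}

We have $\int d\tau\,\langle\tau\rangle^{-7/6}=12$, and there are $N+1$ terms of order $N$. Take $g_0=1/(12b)$, with $b$ at least the constant in Lemma 3(a) for $\kappa=\kappa'$. For $|g|<g_0$ the Dyson series converges, and the bounds of Lemma 4 are integrable in $\tau$ and summable over $n',n$. In particular $\beta$ is continuous, and \eqref{sigma} is an absolutely and uniformly convergent series.

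Fix the times and put $Q=0$. By \eqref{Rbound} and dominated convergence in \eqref{G}, every derivative $\partial_\alpha^{\,l}G(p,p)$ converges as $\mu\to0$ to the same integral with $\mu=0$. Denote the limit for $l=0$ by $G_0(p,p)$. By \eqref{b2} the limit may be taken under the integral over $\tau$ and under the sum. The convergence is uniform in $\alpha$, because the next derivative is uniformly bounded. $\square$

\medskip
The same bounds show that $\sigma_0$ is continuous in $y$ and in any finite set of linear parameters of $\eta$. Take $\eta$ to be a linear combination of characteristic functions of regions away from $k=0$. L\'evy's continuity theorem then gives weak convergence of the cross section as a measure in the outgoing electron momentum and the photon numbers in these regions.

\bigskip
\textbf{Proof of Theorem 4}

(i) Let $\Psi=\psi\otimes\zeta$ be as in Lemma 3(b). That lemma gives
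\[
\|V(X(t,0))\Psi\|\le C\min\big(\ell^{-3/2},|t|^{-3/2}\big).
\]
Such vectors span a dense subspace. By Cook's criterion the wave operators exist, and so does $\hat S_\mu$, for every $g$. Duhamel's formula gives
\[
\|(\hat S_\mu-1)\Psi\|\le|g|\int dt\,\|V(X(t,0))\Psi\|\le C\,\ell^{-1/2}\to0 .
\]
Since $\|\hat S_\mu\|\le1$, we conclude that $\hat S_\mu\to1$ strongly. Then $\hat S_\mu K\hat S_\mu^*\to K$ in trace norm for every density matrix $K$.

(ii) In \eqref{series} we have $dp'\,\delta(E_{p'}-E_p)=(m/|p|)\,dA$, where $dA$ is the area element of the sphere $|p'|=|p|$. The cap $|p'-p|\le\varrho$ of this sphere has area exactly $\pi\varrho^2$. We can therefore parametrize the sphere by a vector $z\in\mathbb R^2$, with $|z|\le2\ell|p|$, so that
\[
|z|=\ell\,|Q|,\qquad dA=\ell^{-2}\,d^2z .
\]

Fix $z$, $p$ and $\tau$, and let $\mu\to0$. Then $\ell\to\infty$ and $Q\to0$, while $\ell^2Q^2=z^2$. By \eqref{G}, \eqref{R} and dominated convergence,
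\[
G(p',p)\to e^{-z^2/2}\,G_0(p,p).
\]
The bound \eqref{b1} provides a majorant that is integrable in $z$ and $\tau$ and summable over $n',n$. Let $\beta^0_{n'n}$ be $\beta_{n'n}$ with $G$ replaced by $G_0$. Since $\int d^2z\,e^{-z^2/2}=2\pi$, the product of \eqref{series} with $2\pi\ell^2$ converges to
\begin{equation}\label{lim}
\int dp\,|\psi(p)|^2\ (2\pi)^2\,\frac m{|p|}\sum_{n'+n\ge1}\beta^0_{n'n}(p,p).
\end{equation}

By \eqref{sigma}, the terms with $n',n\ge1$ give $\int dp\,|\psi(p)|^2\sigma_0(F|p)$.

In the terms with $n=0$ or $n'=0$ all the $\kappa_i$ are equal. By \eqref{G} and \eqref{R}, on the diagonal these terms depend on $F$ only through the factor $e^{iy\cdot p}$. Their sum is determined by taking $F=1$. In that case \eqref{series} vanishes, because $\|\hat S_\mu\Psi\|=\|\Psi\|$. So \eqref{lim} vanishes for every $\psi$. Hence for general $F$ these terms give $-\int dp\,|\psi(p)|^2e^{iy\cdot p}\sigma_0(1|p)$.

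Finally, $2\pi\ell^2=\frac{4\alpha}{3m^2}\log\frac1\mu+O(1)$. $\square$

\end{document}
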